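\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\bb}{\mathbb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\power}{\mathscr{P}}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\lkk}{{}^{<\kappa}\kappa}
\newcommand{\rest}{\restriction}
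\newcommand{\cat}{{}^\frown}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PSP}{\mathsf{PSP}}
\newcommand{\OGD}{\mathsf{OGD}}

\title[Kurepa trees, inaccessibles, and open graphs]{Kurepa trees, inaccessible cardinals, and open graph dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E45, 03E47}
\keywords{Kurepa trees, higher Baire space, continuous images, retracts, open graph dichotomy}

\begin{document}

\begin{abstract}
Lambie-Hanson and Stejskalov\'a used an inaccessible cardinal to build a model of $\GCH$ in which $\omega_2$-Kurepa trees exist but none of their branch sets is a continuous image of ${}^{\omega_2}\omega_2$. We answer a question of theirs by proving that the inaccessible is necessary. We extend their theorem to every regular uncountable cardinal that is not inaccessible, and to all successor cardinals at once, and we strengthen its Cantor--Bendixson clause for closed sets to an open graph dichotomy, of optimal length, for definable sets. Finally, we obtain a model in which the branch set of some Kurepa tree is a continuous image of the higher Baire space, but none is a retract.
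\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal. Closed subsets of $\kk$ can behave much worse than closed sets of reals: they need not be continuous images of the whole space \cite{ls_images}, and they can consistently be large without having perfect subsets. Kurepa trees are test cases for both phenomena. For brevity, we call a tree $S\subseteq\lkk$ a \emph{continuous image} or a \emph{retract} if its set $[S]$ of cofinal branches is a continuous image or a retract of $\kk$.

The possibilities at $\kappa$ are governed by the cardinal
\[
 \theta_\kappa=\min\{\theta\mid \mu^\theta\geq\kappa\text{ for some }\mu<\kappa\}.
\]
We have $\theta_\kappa=\kappa$ exactly when $\kappa$ is inaccessible, and $\GCH$ implies $\theta_{\mu^+}=\cf(\mu)$. In these terms, L\"ucke and Schlicht proved the following \cite[Theorems 1.1, 1.7 and 1.13]{ls_kurepa}.
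\begin{itemize}
\item If $\kappa^{<\kappa}=\kappa$ and $\theta_\kappa=\omega$, then no $\kappa$-Kurepa tree is a continuous image.
\item If $V=L$ and $\theta_\kappa>\omega$, then some $\kappa$-Kurepa tree is a retract.
\item If some $\kappa$-Kurepa tree is a continuous image, then there is one that is a continuous image but not a retract.
\end{itemize}

Starting from an inaccessible cardinal, Lambie-Hanson and Stejskalov\'a \cite[Theorem B]{lhs} constructed a model of $\GCH$ in which $\omega_2$-Kurepa trees exist but none is a continuous image. In their model, moreover, every closed subset of ${}^{\omega_2}\omega_2$ becomes $\omega_1$-perfect, in the sense of V\"a\"an\"anen \cite{vaananen}, once at most $\omega_2$ points are removed. They asked whether the first of these conclusions implies that $\omega_3$ is inaccessible in $L$ \cite[Question 8.2]{lhs}. Solovay's lower bound for the failure of the Kurepa Hypothesis does not apply, since Kurepa trees are present. In Section \ref{sec:inner} we show that the answer is positive.

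\begin{thma}
Suppose that $\kappa$ is regular and uncountable and that, for some $A\subseteq\kappa$, the cardinal $\kappa^+$ is not inaccessible in $L[A]$.
\begin{enumerate}
\item There is a $\kappa$-Kurepa tree that contains no copy of ${}^{\leq\omega}2$. Its branch set has no nonempty $(\omega+1)$-perfect subset.
\item If $\theta_\kappa>\omega$, then there is a $({<}\kappa)$-closed $\kappa$-Kurepa tree that is a retract.
\end{enumerate}
\end{thma}

Thus each of the two conclusions of \cite[Theorem B]{lhs} implies that $\omega_3$ is inaccessible in $L[A]$ for all $A\subseteq\omega_2$. The hypothesis on $\theta_\kappa$ in (2) cannot be dropped, by the first result quoted above. A tree as in (1) was previously obtained from morasses with linear limits when neither $\kappa$ nor $\kappa^+$ is inaccessible in $L$; see the proof of \cite[Theorem 1.6]{ls_kurepa}, which rests on work of Donder and Velleman.

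In Section \ref{sec:forcing} we extend the consistency result to all cardinals at which it can hold, and derive both of its conclusions from a single stronger principle. The principle $\OGD_\delta(X)$ says that every open graph on $X$ either can be colored with $\kappa$ colors or has a nonempty $\delta$-perfect clique. The case $\delta=\kappa$ is the open graph dichotomy, which goes back to Feng \cite{feng} for sets of reals. Schlicht and Szir\'aki \cite{ss} established it for definable subsets of $\kk$ after a L\'evy collapse. Unless $\kappa$ is inaccessible, that case is incompatible with the existence of $\kappa$-Kurepa trees.

\begin{thmb}
Suppose that $\kappa$ is regular, uncountable and not inaccessible, that $\theta=\theta_\kappa$, and that $\lambda>\kappa$ is inaccessible. There is a $({<}\kappa)$-closed, $\lambda$-cc poset of size $\lambda$ forcing that $\kappa^{<\kappa}=\kappa$, that $2^\kappa=\kappa^+=\lambda$, and that the following hold, where $X$ ranges over the subsets of $\kk$ definable from a $\kappa$-sequence of ordinals:
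\begin{enumerate}
\item there is a $\kappa$-Kurepa tree;
\item $\OGD_\theta(X)$ holds;
\item if $S$ is a $\kappa$-tree, then every continuous $g:\kk\to[S]$ takes at most $\kappa$ values;
\item there is a relatively open $Y\subseteq X$ such that $|Y|\leq\kappa$ and $X\setminus Y$ is $\theta$-dense in itself (and hence $\theta$-perfect, if $X$ is closed).
\end{enumerate}
\end{thmb}

Such a poset preserves $\GCH$, so the case $\kappa=\omega_2$ includes \cite[Theorem B]{lhs}. Theorem B is sharp in three respects. Clause (3) fails at inaccessible $\kappa$, as witnessed by ${}^{<\kappa}2$. Given (1), the length $\theta$ cannot be replaced by $\theta+1$ (Corollary \ref{cor:narrow}). Finally, $\lambda$ is needed by Theorem A. We also determine the strength of the global statement.

\begin{thmc}
The following are equiconsistent over $\ZFC$.
\begin{enumerate}
\item There is a proper class of inaccessible cardinals.
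\item $\GCH$ holds and, for every successor cardinal $\kappa$, there are $\kappa$-Kurepa trees but none is a continuous image.
\item $\GCH$ holds and, for every infinite cardinal $\mu$, clauses (1)--(4) of Theorem B hold for $\kappa=\mu^+$, $\theta=\cf(\mu)$ and all $X\subseteq\kk$ in $L(\power(\kappa))$.
\end{enumerate}
\end{thmc}

The Cantor--Bendixson clause by itself rules out Kurepa trees that are retracts (Proposition \ref{prop:consequences}). In Section \ref{sec:retracts} we show that it does not rule out continuous images. In particular, the two existence statements are not equivalent.

\begin{thmd}
Suppose that $\kappa$ is regular, $\omega<\theta_\kappa<\kappa$, and $\lambda>\kappa$ is inaccessible. There is a $({<}\kappa)$-distributive, $\lambda$-cc poset of size $\lambda$ forcing that $\kappa^{<\kappa}=\kappa$, that $2^\kappa=\kappa^+=\lambda$, and that
\begin{enumerate}
\item some $\kappa$-Kurepa tree is a continuous image;
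\item no $\kappa$-Kurepa tree is a retract;
\item clause (4) of Theorem B holds for all closed $X\subseteq\kk$.
\end{enumerate}
\end{thmd}

Section \ref{sec:questions} lists two remaining questions.

\subsection{Notation and conventions}
Throughout, $\kappa$ is a regular uncountable cardinal, and inaccessible means strongly inaccessible. For sequences $\sigma$ and $\tau$, we write $\lh(\sigma)$ for the length of $\sigma$, $\sigma\sqsubseteq\tau$ if $\tau$ extends $\sigma$, and $\sigma\perp\tau$ if neither extends the other. In the last case $\Delta(\sigma,\tau)$ is the first place at which they differ. The sequence $\sigma\cat\bar0$ is $\sigma$ padded with zeros to length $\kappa$. The sets $N_\sigma=\{x\in\kk\mid\sigma\sqsubseteq x\}$, for $\sigma\in\lkk$, generate the topology of $\kk$.

\section{Preliminaries on trees, games, and graphs}

Subtrees of $\lkk$ are closed under initial segments. For $X\subseteq\kk$, let $T(X)$ be the tree of proper initial segments of elements of $X$. A \emph{$\kappa$-tree} is a subtree of $\lkk$ of height $\kappa$ whose levels have size less than $\kappa$. It is \emph{$\kappa$-Kurepa} if it has more than $\kappa$ cofinal branches. A subtree is \emph{$({<}\theta)$-closed} if it is closed under unions of increasing sequences of length less than $\theta$. An \emph{embedding} of trees is a map preserving the strict order and incomparability, and its range is a \emph{copy} of its domain.

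The cardinal $\theta=\theta_\kappa$ is infinite. If $\theta<\kappa$, then $\mu^{<\theta}<\kappa$ for all $\mu<\kappa$, by the regularity of $\kappa$. It follows that $\theta$ is regular, since $\mu^\theta\leq(\mu^{<\theta})^{\cf(\theta)}$.

\begin{definition}[V\"a\"an\"anen \cite{vaananen}]
Let $x_0\in X\subseteq\kk$ and $\omega\leq\delta\leq\kappa$. In round $\xi$ of the game $G(X,x_0,\delta)$, where $1\leq\xi<\delta$, Player I chooses $\alpha_\xi<\kappa$ and Player II answers with $x_\xi\in X$. The ordinals $\alpha_\xi$ must be increasing and continuous. For all $\eta<\xi$, the point $x_\xi$ must be different from $x_\eta$ and extend $x_\eta\rest\alpha_{\eta+1}$. Player II wins if she can always move.

The set $X$ is \emph{$\delta$-dense in itself} if Player II has a winning strategy for every $x_0\in X$. It is \emph{$\delta$-perfect} if it is also closed. We write $\PSP_\delta(X)$ if $|X|\leq\kappa$ or $X$ has a nonempty $\delta$-perfect subset.
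\end{definition}

\begin{fact}[{see \cite[Proposition 2.9 and Remark 3.3]{lhs}}]\label{fact:copy}
If a subtree $U\subseteq\lkk$ contains a copy of ${}^{<\kappa}2$, then $[U]$ has a nonempty subset that is $\delta$-perfect for all infinite $\delta\leq\kappa$.
\end{fact}

An \emph{open graph} on $X$ is a symmetric, irreflexive, relatively open subset of $X^2$. Every such graph is the restriction to $X$ of
\[
 \Gamma_\cG=\bigcup\{N_\sigma\times N_\tau\mid(\sigma,\tau)\in\cG\}
\]
for some symmetric set $\cG$ of pairs of incomparable elements of $\lkk$. We call such a set $\cG$ a \emph{graph code}.

\begin{definition}
$\OGD_\delta(X)$ asserts that, for every open graph on $X$, either $X$ is a union of at most $\kappa$ independent sets or $X$ contains a nonempty $\delta$-perfect clique.
\end{definition}

Applied to the complete graph, $\OGD_\delta(X)$ yields $\PSP_\delta(X)$.

\section{Perfect sets and narrow trees}

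This section contains the combinatorial part of Theorems B and D.

\begin{lemma}\label{lem:embed}
Suppose that $P\subseteq\kk$ is nonempty and $\delta$-perfect, and that $g:\kk\to\kk$ is continuous and injective on $P$. Then there are $\sigma_s\in T(P)$ and $\rho_s\in T(g[P])$, for $s\in{}^{<\delta}\kappa$, such that $s\mapsto\sigma_s$ is monotone, $s\mapsto\rho_s$ is an embedding, and $g[N_{\sigma_s}]\subseteq N_{\rho_s}$.
\end{lemma}

\begin{proof}
Fix $x_\emptyset\in P$ and a winning strategy for Player II in $G(P,x_\emptyset,\delta)$. Along with $\sigma_s$ and $\rho_s$, we build a partial play $\pi_s$ that follows the strategy, consists of the rounds up to and including $\lh(s)$, and ends with a point $x_s\sqsupseteq\sigma_s$. These plays will extend one another as $s$ grows. Let $\sigma_\emptyset=\rho_\emptyset=\emptyset$.

Given the objects for $s$, we treat $s\cat i$ by recursion on $i<\kappa$. Let $\gamma<\kappa$ bound the lengths of $\rho_s$ and of all $\rho_{s\cat j}$ with $j<i$. Extend $\pi_s$ by a legal move $\alpha\geq\lh(\sigma_s)$ of Player I such that $g[N_{x_s\rest\alpha}]\subseteq N_{g(x_s)\rest\gamma}$, and let $x_{s\cat i}$ be the answer. Then $g(x_{s\cat i})$ differs from $g(x_s)$, but not below $\gamma$. Let $\rho_{s\cat i}$ be an initial segment of $g(x_{s\cat i})$ incomparable with $g(x_s)$. It extends $g(x_s)\rest\gamma$, so it properly extends $\rho_s$ and is incomparable with each earlier $\rho_{s\cat j}$. By continuity, a long enough initial segment of $x_{s\cat i}$ serves as $\sigma_{s\cat i}$.

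If $s$ has limit length, take unions to define $\sigma_s$ and $\rho_s$. Player I's move is determined, and the answer $x_s$ extends every earlier $\sigma_{s\rest\xi}$, because his move in round $\xi+1$ was at least $\lh(\sigma_{s\rest\xi})$.
\end{proof}

\begin{corollary}\label{cor:narrow}
Suppose that $\theta=\theta_\kappa<\kappa$ and that $S$ is a $\kappa$-tree.
\begin{enumerate}
\item $[S]$ has no nonempty $(\theta+1)$-perfect subset.
\item No continuous $g:\kk\to[S]$ is injective on a nonempty $\theta$-perfect set.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise apply Lemma \ref{lem:embed}, using the identity map in case (1). Fix $\mu<\kappa$ with $\mu^\theta\geq\kappa$, and let $\rho^*_y=\bigcup_{\xi<\theta}\rho_{y\rest\xi}$ for $y\in{}^\theta\mu$. These sequences are distinct, and their lengths are bounded below $\kappa$ because $\mu^{<\theta}<\kappa$. They all belong to $S$. In case (1), this is because $\rho^*_y\sqsubseteq\rho_y$. In case (2), it is because $\rho^*_y\sqsubseteq g(x)$ for any $x$ extending $\bigcup_{\xi<\theta}\sigma_{y\rest\xi}$. So $S$ is not a $\kappa$-tree.
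\end{proof}

\begin{proposition}\label{prop:consequences}
Suppose that $\kappa^{<\kappa}=\kappa$ and $\theta=\theta_\kappa<\kappa$.
\begin{enumerate}
\item $\OGD_\theta(\kk)$ implies clause (3) of Theorem B.
\item If $S$ is $\kappa$-Kurepa and $\PSP_\theta([S])$ holds, then $S$ is not a retract.
\item If $\PSP_\theta(X\cap E)$ holds for every closed $E$, then $X$ satisfies clause (4) of Theorem B.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The graph $\{(x,y)\mid g(x)\neq g(y)\}$ is open, and it has no nonempty $\theta$-perfect clique by Corollary \ref{cor:narrow}(2). So $\kk$ is a union of at most $\kappa$ sets on which $g$ is constant.

(2) A retraction onto $[S]$ is injective on $[S]$, contrary to Corollary \ref{cor:narrow}(2).

(3) Let $Y$ be the union of those sets $X\cap N_\sigma$ that have size at most $\kappa$, and let $K=X\setminus Y$. Then $|Y|\leq\kappa$. Suppose that $x_0\in K$ and that Player I opens with $\alpha_1$. Since $|K\cap N_{x_0\rest\alpha_1}|>\kappa$, there is $\sigma\sqsupseteq x_0\rest\alpha_1$ with $\sigma\perp x_0$ and $|K\cap N_\sigma|>\kappa$. Choose a nonempty $\theta$-perfect $P\subseteq K\cap N_\sigma$. Player II wins by playing any $x_1\in P$ and then following a winning strategy for $G(P,x_1,\theta)$.
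\end{proof}

\section{Kurepa trees from inner models}\label{sec:inner}

We now prove Theorem A. Trees of collapsed Skolem hulls originate in Solovay's construction of a Kurepa tree (see \cite[\S4]{jech_trees}). Po\'or and Shelah \cite{ps} and Hayut and M\"uller \cite{hm} controlled the cofinal branches of such trees through the well-foundedness of direct limits. We apply that idea to the branches of length less than $\kappa$, including those not in $L[A]$.

Let $A$ be as in the theorem. Since $L[A]$ satisfies $\GCH$ from $\kappa$ on, $\kappa^+$ is a successor cardinal there. After coding into $A$ a well-ordering of $\kappa$ whose type is the predecessor, we may assume that $(\kappa^+)^{L[A]}=\kappa^+$.

Call an infinite $\alpha<\kappa$ \emph{exceptional} if, in $L[A\cap\alpha]$, $\alpha$ is a cardinal whose successor is $\kappa$. In that case no $\alpha'\in(\alpha,\kappa)$ is a cardinal in $L[A\cap\alpha']$. So there is at most one exceptional ordinal, and we can fix an infinite $\alpha^*<\kappa$ with none above it.

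\begin{definition}
A \emph{stage} is a structure $\N=(L_\beta[a],\in,\alpha,a)$, with $\alpha$ and $a$ as constants, such that
\begin{itemize}
\item $\alpha^*<\alpha\leq\kappa$, $\alpha<\beta$ and $a=A\cap\alpha$;
\item $\N$ satisfies $\mathsf{ZF}^-$ and ``$\alpha$ is a cardinal'';
\item every element of $\N$ is definable in $\N$ from ordinals less than $\alpha$.
\end{itemize}
We write $\alpha_\N=\alpha$ and $\beta_\N=\beta$, and call $\N$ a \emph{top stage} if $\alpha_\N=\kappa$. Let $\M\lhd\N$ if $\alpha_\M<\alpha_\N$ and some elementary embedding $j_{\M\N}:\M\to\N$ is the identity on $\alpha_\M$.
\end{definition}

A stage is determined by $(\alpha_\N,\beta_\N)$, and $|\beta_\N|=|\alpha_\N|$. Let $H^\N(\gamma)$ be the set of elements definable in $\N$ from ordinals less than $\gamma$. This is an elementary substructure, since $\N$ has a definable well-ordering. The embedding $j_{\M\N}$ is unique, and its range is $H^\N(\alpha_\M)$. Hence $\lhd$ is transitive and the embeddings commute. If $\M,\M'\lhd\N$ and $\alpha_\M\leq\alpha_{\M'}$, then $j_{\M'\N}^{-1}\circ j_{\M\N}$ shows that $\M=\M'$ or $\M\lhd\M'$. So $\pred(\N)=\{\M\mid\M\lhd\N\}$ is a chain.

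\begin{lemma}\label{lem:limit}
Let $c$ be a nonempty chain of stages with no largest element, and let $\alpha=\sup\{\alpha_\M\mid\M\in c\}$. If the direct limit of $c$ is well-founded, then it collapses to a stage $\N$ with $\alpha_\N=\alpha$, and $c$ is cofinal in $\pred(\N)$. The limit is well-founded whenever $\cf(\alpha)>\omega$ or $c$ has an upper bound.
\end{lemma}

\begin{proof}
No embedding in the system moves an ordinal below the first constant. In the collapse, the constants are therefore $\alpha$ and $a=A\cap\alpha$, and the limit map from $\M$ is the identity on $\alpha_\M$. The collapse is a transitive model of $\mathsf{ZF}^-+V=L[a]$, so it has the form $L_\beta[a]$. The remaining requirements follow by elementarity, since each element comes from some $\M\in c$. As $\pred(\N)$ is a chain containing $c$ and $\alpha_\N=\alpha$, $c$ is cofinal in it.

If $\cf(\alpha)>\omega$, then any countably many elements of the limit come from a single stage. If $c$ has an upper bound, then the limit embeds into it.
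\end{proof}

\begin{lemma}\label{lem:count}
For each $\gamma<\kappa$, there are fewer than $\kappa$ stages $\N$ with $\alpha_\N\leq\gamma$. There are $\kappa^+$ top stages, and they have pairwise distinct sets of predecessors.
\end{lemma}

\begin{proof}
For the first assertion, fix $\alpha\in(\alpha^*,\kappa)$ and let $a=A\cap\alpha$. It suffices to bound $\{\beta_\N\mid\alpha_\N=\alpha\}$ below $\kappa$. If $\alpha$ is not a cardinal in $L[a]$, then by condensation this is witnessed in $L_\zeta[a]$ for some $\zeta<\kappa$, and $\zeta$ is a bound. Otherwise $(\alpha^+)^{L[a]}<\kappa$, as $\alpha$ is not exceptional. This ordinal is a bound, because each of the stages has size $\alpha$ in $L[a]$.

The structure $\mathcal H=(L_{\kappa^+}[A],\in,\kappa,A)$ satisfies $\mathsf{ZF}^-$ and ``every set has size at most $\kappa$''. So the elements definable in it from ordinals less than $\kappa$ form a transitive elementary substructure, which is a top stage $\N_0$. Being a top stage is absolute to $\mathcal H$. If the heights $\beta_\N$ of top stages were bounded in $\kappa^+$, their supremum would be definable in $\mathcal H$, and hence less than $\beta_{\N_0}$. This is absurd, so there are $\kappa^+$ top stages.

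Finally, let $\N$ be a top stage. For club many $\gamma<\kappa$ we have $H^\N(\gamma)\cap\kappa=\gamma>\alpha^*$, and then $H^\N(\gamma)$ collapses to a predecessor of $\N$. These hulls cover $\N$, so $\N$ is the direct limit of $\pred(\N)$.
\end{proof}

The next proof is modeled on the familiar absoluteness arguments for thin coanalytic sets.

\begin{lemma}\label{lem:cantor}
There is no embedding $s\mapsto\N_s$ of ${}^{<\omega}2$ into the stages such that, for every $r\in{}^\omega2$, the chain $\{\N_{r\rest n}\mid n<\omega\}$ has an upper bound.
\end{lemma}

\begin{proof}
Suppose that there is one. No $\N_s$ is a top stage, so $\gamma=\sup_s\alpha_{\N_s}<\kappa$. On the pairs $(s,\xi)$ with $\xi<\beta_{\N_s}$, let $(u,\zeta)\prec(s,\xi)$ if $u$ properly extends $s$ and $\zeta<j_{\N_s\N_u}(\xi)$. The relation $\prec$ is well-founded if and only if the direct limit along every $r\in{}^\omega2$ is well-founded. So $\prec$ has a rank function.

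Add $\kappa$ Cohen reals. Cardinals, stages and $\lhd$ are unchanged, and $\prec$ remains well-founded. By Lemma \ref{lem:limit}, applied in the extension, every $r\in{}^\omega2$ yields a stage $\N_r$ above all the $\N_{r\rest n}$, with $\alpha_{\N_r}\leq\gamma$. Distinct reals yield distinct stages, because the predecessors of a stage form a chain. This gives at least $\kappa$ such stages, contrary to Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem A]
A \emph{path} is a downward closed chain of stages, possibly empty, that contains no top stage. It is \emph{good} if it has an upper bound among the stages. Code a path $c$ by the function $x_c\in\kk$ with $x_c(\alpha_\M)=\beta_\M$ for $\M\in c$ and with value $0$ elsewhere. Then $c$ can be recovered from $x_c$, and $x_c\rest\gamma$ codes in the same way the path $\{\M\in c\mid\alpha_\M<\gamma\}$. Let
\[
 S=T(\{x_c\mid c\text{ is a path}\}),\qquad S'=T(\{x_c\mid c\text{ is a good path}\}).
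\]

A node on level $\gamma$ of $S'$ codes a good path. By Lemma \ref{lem:limit}, this path is empty or has the form $\pred(\N)$ or $\pred(\N)\cup\{\N\}$ with $\alpha_\N\leq\gamma$. Also $x_{\pred(\N)}\in[S']$ for every top stage $\N$. So $S'$ is $\kappa$-Kurepa by Lemma \ref{lem:count}.

Suppose that $\iota:{}^{\leq\omega}2\to S'$ is an embedding. For $u\in{}^{<\omega}2$, the nodes $\iota(u\cat0)$ and $\iota(u\cat1)$ are incomparable extensions of $\iota(u)$. We may thus choose $u^+\in\{u\cat0,u\cat1\}$ and a stage $\M_u$ on the path coded by $\iota(u^+)$ with $\alpha_{\M_u}\geq\lh(\iota(u))$. The code of any path through $\M_u$ extends $\iota(u)$, so $\M_u$ and $\M_v$ are incomparable when $u\perp v$. If $u^+\sqsubseteq v$, then $\M_u\lhd\M_v$. Put
\[
 u_\emptyset=\emptyset,\qquad u_{s\cat i}=(u_s)^+\cat i,\qquad \N_s=\M_{u_s}.
\]
Then $s\mapsto\N_s$ is an embedding. For $r\in{}^\omega2$, all the $\N_{r\rest n}$ lie on the good path coded by $\iota(\bigcup_n u_{r\rest n})$. This contradicts Lemma \ref{lem:cantor}. By Lemma \ref{lem:embed}, applied to the identity map, $[S']$ has no nonempty $(\omega+1)$-perfect subset. This proves (1).

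Now assume that $\theta_\kappa>\omega$. A path that is not good is determined by a cofinal $\omega$-sequence, by Lemma \ref{lem:limit}. Hence each level of $S\setminus S'$ has size at most $\mu^\omega$ for some $\mu<\kappa$, and $S$ is $\kappa$-Kurepa. An increasing union of paths is a path, so $S$ is $({<}\kappa)$-closed.

We finish as in \cite[\S4]{ls_kurepa}. Let $g(x)=x$ for $x\in[S]$. Any other $x\in\kk$ has a longest initial segment $\sigma$ in $S$, and we let $g(x)=\sigma\cat\bar0\in[S]$. Then $g$ is locally constant off $[S]$, and $g[N_\sigma]\subseteq N_\sigma$ for all $\sigma\in S$. So $g$ is a retraction onto $[S]$.
\end{proof}

\section{Kurepa trees and open graphs}\label{sec:forcing}

In this section we prove Theorems B and C. Our poset is a version of the one in \cite[\S5]{lhs}, and the idea of letting Player II choose among many generic interpretations of one name is also taken from there. Covering a set by independent trees from an intermediate model is the usual approach to open graph dichotomies (cf.\ \cite{feng,ss}).

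\subsection{Perfect cliques}
If $\dot x$ is a name for an element of $\kk$ and $q$ is a condition, let
\[
 U_q=\{\tau\in\lkk\mid\text{some }q'\leq q\text{ forces }\tau\sqsubseteq\dot x\}.
\]

\begin{lemma}\label{lem:clique}
Let $\theta<\kappa$ be an infinite regular cardinal, $X\subseteq\kk$, and $\cG$ a graph code. Let $W$ be an inner model of $\ZFC$ containing $\lkk$ and $\cG$. Suppose that $\bb S\in W$ is a poset that is $({<}\theta)$-closed in $V$, that $\dot x\in W$ is an $\bb S$-name for an element of $\kk$, and that for every $q\in\bb S$
\begin{enumerate}
\item[(i)] $\cG\cap(U_q\times U_q)\neq\emptyset$, where $U_q$ is computed in $W$;
\item[(ii)] there is an $\bb S$-generic filter $K$ over $W$ with $q\in K$ and $\dot x^K\in X$.
\end{enumerate}
Then $X$ contains a nonempty $\theta$-perfect clique of $\Gamma_\cG$.
\end{lemma}

\begin{proof}
For $s\in{}^{<\theta}\kappa$ we choose $q_s\in\bb S$ and $\tau_s\in\lkk$ such that $q_s\Vdash\tau_s\sqsubseteq\dot x$, with $q_s$ decreasing and $\tau_s$ increasing in $s$. Once $q_s$ is chosen, we fix a filter $K_s\ni q_s$ as in (ii) and let $x_s=\dot x^{K_s}$. Start with $\tau_\emptyset=\emptyset$ and any $q_\emptyset$. At limits, take a lower bound of the conditions and the union of the sequences.

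Given $s$, we treat $s\cat i$ by recursion on $i<\kappa$, choosing an auxiliary $\sigma_{s\cat i}\sqsubseteq x_s$ as well. Let $\alpha<\kappa$ bound the lengths of $\tau_s$ and of all $\sigma_{s\cat j}$ with $j<i$. Take $q\leq q_s$ in $K_s$ forcing $x_s\rest\alpha\sqsubseteq\dot x$. By (i), densely many conditions below $q$ force $\sigma\sqsubseteq\dot x$ for some $(\sigma,\tau)\in\cG$ with $\tau\in U_q$. So there is $(\sigma_{s\cat i},\tau_{s\cat i})\in\cG$ with $\sigma_{s\cat i}\sqsubseteq x_s$ and $\tau_{s\cat i}\in U_q$. Let $q_{s\cat i}\leq q$ force $\tau_{s\cat i}\sqsubseteq\dot x$. Since $\tau_{s\cat i}$ is comparable with $x_s\rest\alpha$ but not with $\sigma_{s\cat i}$,
\[
 \alpha\leq\Delta(\tau_{s\cat i},x_s)<\lh(\sigma_{s\cat i}).
\]
In particular, $\Delta(\tau_{s\cat i},x_s)$ is strictly increasing in $i$. It follows that
\begin{equation}\label{eq:scheme}
 \tau_s\sqsubseteq x_u\iff s\sqsubseteq u.
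\end{equation}

Let $P=\{x_s\mid s\in{}^{<\theta}\kappa\}\subseteq X$. Any two distinct indices can be named $u$ and $v$ so that, for some $s$ and $i$, we have $u\sqsupseteq s\cat i$ and either $v=s$ or $v\sqsupseteq s\cat j$ for some $j>i$. Then $x_u\sqsupseteq\tau_{s\cat i}$ and $x_v\sqsupseteq\sigma_{s\cat i}$. So $P$ is a clique.

Starting from any $x_{s_0}\in P$, Player II wins the game of length $\theta$ by playing points $x_{s_\xi}$, as follows. She lets $s_{\xi+1}=s_\xi\cat i$ for some $i$ with $\Delta(\tau_{s_\xi\cat i},x_{s_\xi})\geq\alpha_{\xi+1}$, and she takes unions at limits. Each $s_\xi$ has length less than $\theta$.

It remains to see that $P$ is closed. Suppose that $y\notin P$ is in its closure and that $\tau_s\sqsubseteq y$. Every $x_u$ close enough to $y$ extends $\tau_s$ and satisfies $\Delta(x_u,x_s)=\Delta(y,x_s)$. By \eqref{eq:scheme}, $u$ then extends $s\cat i$ for the unique $i$ with $\Delta(\tau_{s\cat i},x_s)=\Delta(y,x_s)$. Hence $\tau_{s\cat i}\sqsubseteq y$. By recursion we obtain $z\in{}^\theta\kappa$ with $\tau_{z\rest\xi}\sqsubseteq y$ for all $\xi<\theta$. As $\theta<\kappa$, a single $x_u$ extends all of these sequences. This contradicts \eqref{eq:scheme}, since $\lh(u)<\theta$.
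\end{proof}

\subsection{The forcing}
Fix $\kappa$, $\theta$ and $\lambda$ as in Theorem B. Let $\bb T$ consist of the subtrees $t\subseteq{}^{\leq\eta}2$, for some $\eta=\eta_t<\kappa$, such that
\begin{itemize}
\item $0<|t|<\kappa$ and $t$ is $({<}\theta)$-closed;
\item if $s\in t$ and $\lh(s)<\eta$, then $s\cat1\in t$ and $(s\cat\bar0)\rest\eta\in t$.
\end{itemize}
The order is end-extension.

Consider a decreasing sequence of fewer than $\kappa$ conditions $t_i$ whose heights have no maximum. Let $\eta=\sup_i\eta_{t_i}$ and $t^-=\bigcup_it_i$, and let $B$ be a set of fewer than $\kappa$ cofinal branches of $t^-$. Define $t^-(B)$ by adding the following top level to $t^-$:
\begin{itemize}
\item all cofinal branches of $t^-$, if $\cf(\eta)<\theta$;
\item the elements of $B$ and the eventually zero cofinal branches of $t^-$, otherwise.
\end{itemize}
In the first case there are at most $|t^-|^{\cf(\eta)}<\kappa$ branches, by the definition of $\theta$. So in both cases $t^-(B)$ is a lower bound in $\bb T$. Thus $\bb T$ is $({<}\kappa)$-closed. Conditions can be extended by one level, and hence to any height, so $\bb T$ adds a $({<}\theta)$-closed $\kappa$-tree $T$.

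Let $\langle\nu_\xi\mid\xi<\lambda\rangle$ list the cardinals in $[\kappa,\lambda)$, each $\lambda$ times. In $V[T]$, for $I\subseteq\lambda$, let $\bb R_I$ be the $({<}\kappa)$-support product of the posets $T\times{}^{<\kappa}\nu_\xi$, $\xi\in I$, each ordered by extension. Let $\bb R=\bb R_\lambda$. We write $r(\xi)=(s_\xi,e_\xi)$ for the coordinates of a condition.

Let $\bb P$ consist of the pairs $(t,r)\in V$ in which $t\in\bb T$ and $r$ is such a function with every $s_\xi$ on the top level of $t$. Padding with zeros shows that $\bb P$ is dense in $\bb T*\dot{\bb R}$. It is $({<}\kappa)$-closed: take unions in each coordinate and, if the heights have no maximum, use $t^-(B)$, where $B$ is the set of resulting branches $s_\xi$. Moreover $|\bb P|=\lambda$. Since $|\bb T|<\lambda$, the $\Delta$-system lemma in $V[T]$ shows that $\bb R$, and hence $\bb P$, has the $\lambda$-cc.

Let $V^*=V[T][G]$ be a generic extension. Call $I\subseteq\lambda$ \emph{small} if $I\in V$ and $|I|<\lambda$, and write $W_I=V[T][G\cap\bb R_I]$. We need three observations.
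\begin{enumerate}
\item[(a)] No sequences of length less than $\kappa$ are added, and each $\nu_\xi$ is collapsed to $\kappa$. So $V^*$ satisfies $\theta_\kappa=\theta$, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+=\lambda$.
\item[(b)] By the chain condition, each subset of $V$ of size at most $\kappa$ in $V^*$ belongs to $W_I$ for some small $I$. As $\lambda$ is inaccessible in $W_I$, the set $\power(\lkk)\cap W_I$ has size $\kappa$ in $V^*$.
\item[(c)] If $I$ and $J$ are small and $q\in\bb R_J$, then $q$ belongs to an $\bb R_J$-generic filter $K$ over $W_I$ such that $W_I[K]=W_{I'}$ for some small $I'$.
\end{enumerate}
To see (c), note that any condition can be extended by a copy of $q$ on unused coordinates. So there are a small $J'$ disjoint from $I$ and a bijection $J\to J'$ in $V$, preserving the values $\nu_\xi$, that carries $q$ into $G$. Let $K$ be the preimage of $G\cap\bb R_{J'}$.

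\begin{proof}[Proof of Theorem B]
Work in $V^*$. The $\lambda$ coordinates add distinct cofinal branches through $T$, which gives (1). Closed sets are definable from $\kappa$-sequences of ordinals, so by Proposition \ref{prop:consequences} it suffices to prove (2).

Let $X=\{x\in\kk\mid\varphi(x,z)\}$, where $z$ is a $\kappa$-sequence of ordinals, and let $\cG$ be a graph code. Fix a small $I$ with $z,\cG\in W_I$. Let $\mathcal U$ be the set of subtrees $U\in W_I$ of $\lkk$ with $\cG\cap(U\times U)=\emptyset$. Each such $[U]$ is independent, and $|\mathcal U|\leq\kappa$ by (b). We may therefore assume that some $x\in X$ lies in none of these sets. Fix a small $J$ disjoint from $I$ and an $\bb R_J$-name $\dot x\in W_I$ for $x$.

For small $I'\supseteq I$ we have $\bb R_{\lambda\setminus I'}\cong\bb R$, so $V^*$ is an $\bb R$-generic extension of $W_{I'}$. The poset $\bb R$ is weakly homogeneous, because a permutation of $\lambda$ preserving the values $\nu_\xi$ can move one support off another. Hence, for $y\in\kk\cap W_{I'}$,
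\begin{equation}\label{eq:hom}
 y\in X\iff W_{I'}\models\text{``}\Vdash_{\bb R}\varphi(\check y,\check z)\text{''}.
\end{equation}
Choose $p\in G\cap\bb R_J$ forcing over $W_I$ that $\dot x$ is an element of $\kk$, satisfies the statement on the right of \eqref{eq:hom}, and is not a branch of any $U\in\mathcal U$.

We apply Lemma \ref{lem:clique} with $W=W_I$ to the poset $\bb R_J$ below $p$. This poset is $({<}\theta)$-closed in $V^*$, by (a) and the closure of $T$. Each $q\leq p$ forces $\dot x\in[U_q]$, so $U_q\notin\mathcal U$, which is (i). Hypothesis (ii) follows from (c) and \eqref{eq:hom}. Thus $X$ contains a nonempty $\theta$-perfect clique.
\end{proof}

\subsection{All successor cardinals}

\begin{proof}[Proof of Theorem C]
Clearly (3) implies (2). Assume (2). For every infinite $\mu$ we have $\theta_{\mu^{++}}=\mu^+>\omega$, so $\mu^{+++}$ is inaccessible in $L$ by Theorem A. Thus (1) holds in $L$.

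Now assume (1). Pass to $L$ and cut the universe at the first inaccessible limit of inaccessibles, if there is one. Then $\GCH$ holds, the inaccessibles form a proper class $\langle\lambda_i\mid i\in\mathrm{Ord}\rangle$, and $\mu_i=\sup_{j<i}\lambda_j$ is singular for each limit $i$. Let $\kappa_0=\omega_1$, $\kappa_{i+1}=\lambda_i$, and $\kappa_i=\mu_i^+$ for limit $i$. Let $\langle\bb P_i\mid i\in\mathrm{Ord}\rangle$ be the full-support iteration that uses at step $i$ the poset of Theorem B for $\kappa_i$ and $\lambda_i$. The part of the iteration from step $j$ on is forced to be $({<}\kappa_j)$-closed.

To justify this definition, we check inductively that $\bb P_i$ has a dense subset of size at most $\kappa_i$ and forces $\kappa_i$ to be a successor cardinal. Then $\lambda_i$ remains inaccessible, so Theorem B applies and gives the successor step. For limit $i$, the size is at most $2^{\mu_i}=\kappa_i$. By the closure of the tails, each $\kappa_j$ with $j<i$ is preserved, so $\mu_i$ remains a singular cardinal. If $\kappa_i$ were collapsed, its new cofinality would be less than some such $\kappa_j$. A witness would then have been added by $\bb P_j$, which is too small.

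Since the tails are arbitrarily closed, the class iteration preserves $\ZFC$, as usual. In the final model the successor cardinals are exactly the $\kappa_i$, and $\power(\kappa_i)$ is the same as in the extension by $\bb P_{i+1}$. So $\kappa^{<\kappa}=\kappa$ for all successor cardinals $\kappa$, and $\GCH$ holds.

Fix $\kappa=\kappa_i$. Every $X\in L(\power(\kappa))$ is definable in the extension by $\bb P_{i+1}$ from an ordinal and a subset of $\kappa$, so the conclusions of Theorem B hold for it there. Trees, branches, graph codes, continuous functions and plays of the games are all coded by subsets of $\kappa$. These conclusions therefore persist to the final model.
\end{proof}

\section{Continuous images without retracts}\label{sec:retracts}

We keep the notation of the previous section and assume in addition that $\theta>\omega$. To prove Theorem D, we mark some nodes of $T$ and shoot a club of marked nodes along each generic branch. These clubs will provide the preimages of the branches. The pressing-down argument below is adapted from \cite[Proposition 7.2]{lhs}.

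\begin{proof}[Proof of Theorem D]
Let $\bb T'$ consist of the pairs $(t,m)$ with $t\in\bb T$ and $m\subseteq t$ such that
\begin{itemize}
\item[$(*)$] if $\eta\leq\eta_t$, $\cf(\eta)\geq\theta$, $d\in{}^\eta2$, and $d\rest\alpha\in m$ for club many $\alpha<\eta$, then $d\in t$.
\end{itemize}
Let $(t',m')\leq(t,m)$ if $t'\leq t$ and $m'\cap t=m$. This adds a pair $(T,M)$. Let $T^*$ be the set of pairs $(s,c)$ where $s\in T$ and $c$ is a closed set of ordinals $\alpha\leq\lh(s)$ with $s\rest\alpha\in M$. Order $T^*$ by end-extension in both coordinates, and define $\bb R'_I$ like $\bb R_I$, with $T^*$ in place of $T$.

Our poset $\bb P'\in V$ consists of the triples $(t,m,r)$ such that $(t,m)\in\bb T'$, $\dom(r)\in[\lambda]^{<\kappa}$, and $r(\xi)=(s_\xi,c_\xi,e_\xi)$, where
\begin{itemize}
\item $s_\xi$ is on the top level of $t$;
\item $c_\xi$ is a closed set of ordinals $\alpha\leq\eta_t$ with $s_\xi\rest\alpha\in m$;
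\item $e_\xi\in{}^{<\kappa}\nu_\xi$.
\end{itemize}
It is ordered coordinatewise.

Call a condition \emph{tidy} if the $s_\xi$ are pairwise distinct and $\eta_t\in c_\xi$ for all $\xi\in\dom(r)$. Every condition has tidy extensions of arbitrarily large height. Indeed, in a tall enough $t'\leq t$, each old top node has at least $|\dom(r)|$ extensions to the top level. Extend the $s_\xi$ to distinct top nodes, add just these nodes to $m$, and add $\eta_{t'}$ to each $c_\xi$.

A \emph{tidy sequence} is a decreasing sequence of tidy conditions $p_i=(t_i,m_i,r_i)$, with $\eta_i=\eta_{t_i}$ strictly increasing, whose term at each limit index is the \emph{canonical limit} of the earlier terms. The canonical limit $(t,m,r)$ is defined as follows. Let $\eta=\sup_i\eta_i$ and $\dom(r)=\bigcup_i\dom(r_i)$. Take unions in each coordinate, and add $\eta$ to each $c_\xi$. With $B=\{s_\xi\mid\xi\in\dom(r)\}$, let $t=t^-(B)$ and $m=B\cup\bigcup_im_i$.

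\begin{claim}
The canonical limit of a tidy sequence of limit length $\delta<\kappa$ is a tidy condition.
\end{claim}

\begin{proof}
Only $(*)$ at the top level needs proof. Suppose that $\cf(\delta)\geq\theta$ and that $d\in{}^\eta2$ has club many initial segments in $m$. Write $s^i_\xi$ for the nodes of $p_i$. For club many limit $j<\delta$ we have $d\rest\eta_j\in m_j$, so $d\rest\eta_j=s^j_{\xi_j}$ for some $\xi_j\in\bigcup_{i<j}\dom(r_i)$. As $\cf(\delta)>\omega$, Fodor's lemma gives an $i<\delta$ such that $\xi_j\in\dom(r_i)$ for unboundedly many $j>i$. For these $j$ we have $s^i_{\xi_j}=d\rest\eta_i$. Since $p_i$ is tidy, they all have the same value $\xi_j=\xi$. So $d=s_\xi\in t$.
\end{proof}

Meeting dense open sets at successor steps of a tidy sequence shows that $\bb P'$ is $({<}\kappa)$-distributive. Padding with zeros shows that $\bb P'$ projects onto $\bb T'$, which is therefore also $({<}\kappa)$-distributive, and then that $\bb P'$ is dense in $\bb T'*\dot{\bb R}'_\lambda$. The size, the chain condition, and observations (a) and (b) follow as before, where now $V^*=V[T,M][G]$ and $W_I=V[T,M][G\cap\bb R'_I]$.

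Work in $V^*$. Coordinate $\xi$ adds a branch $b_\xi\in[T]$ and a club
\[
 C_\xi\subseteq Z_\xi:=\{\alpha<\kappa\mid b_\xi\rest\alpha\in M\}.
\]
The $b_\xi$ are distinct, so $T$ is $\kappa$-Kurepa.

\begin{claim}\label{claim:branches}
Every element of $[T]$ is eventually zero or equal to some $b_\xi$.
\end{claim}

\begin{proof}
Suppose that $p$ forces $\dot b$ to be a counterexample. In $V$, build a tidy sequence $\langle p_i\mid i\leq\theta\rangle$ below $p$ and nodes $d_i\in t_{i+1}$, for $i<\theta$, such that
\begin{itemize}
\item $p_{i+1}\Vdash d_i\sqsubseteq\dot b$;
\item $d_i$ takes the value $1$ somewhere above $\eta_i$;
\item $d_i\perp s^{i+1}_\xi$ for all $\xi\in\dom(r_i)$.
\end{itemize}
This is possible because $|\dom(r_i)|<\kappa$ and $\kappa$ remains regular. Then $d=\bigcup_{i<\theta}d_i$ has length $\eta_\theta$, is not eventually zero, and differs from every $s^\theta_\xi$. Since $\cf(\eta_\theta)=\theta$, we get $d\notin t_\theta$. But $p_\theta$ forces $d\sqsubseteq\dot b$, a contradiction.
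\end{proof}

\begin{claim}
$T$ is a continuous image.
\end{claim}

\begin{proof}
Since $|M|=\kappa$, we may identify $\kk$ with ${}^\kappa M$. Given $x\in{}^\kappa M$, let $\gamma\leq\kappa$ be largest such that $x\rest\gamma$ is a strictly increasing, continuous sequence of nodes, and let $d=\bigcup_{i<\gamma}x(i)$. If $\gamma=\kappa$, let $g(x)=d\in[T]$. Otherwise $d\in T$: this is trivial unless $\gamma$ is a limit, and then it follows from $({<}\theta)$-closure or from $(*)$, according to $\cf(\gamma)$. In this case let $g(x)=d\cat\bar0\in[T]$.

If $\gamma<\kappa$, then $g$ is constant on $N_{x\rest(\gamma+1)}$. If $\gamma=\kappa$, then $g[N_{x\rest(i+1)}]\subseteq N_{x(i)}$ for all $i$. So $g$ is continuous. It sends the increasing enumeration of $\{b_\xi\rest\alpha\mid\alpha\in C_\xi\}$ to $b_\xi$. By Claim \ref{claim:branches}, its range omits at most $\kappa$ elements of $[T]$. To obtain a surjection, split $\kk$ into $\kappa$ clopen copies of itself, and use $g$ on one copy and constant maps on the others.
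\end{proof}

This proves (1). By Proposition \ref{prop:consequences}, the next claim gives (2) and (3).

\begin{claim}
$\PSP_\theta([U])$ holds for every subtree $U\subseteq\lkk$.
\end{claim}

\begin{proof}
Assume that $|[U]|>\kappa$. By (b), there are a small $I$ with $U\in W_I$ and a branch $x\in[U]\setminus W_I$.

Let $\bb B_J$ be the $({<}\kappa)$-support product of copies of $T$ indexed by $J$. Forgetting the $c_\xi$ and $e_\xi$ projects $\bb R'_{\lambda\setminus I}$ onto $\bb B_{\lambda\setminus I}$. In the resulting model $W'=W_I[\langle b_\xi\mid\xi\notin I\rangle]$, let $\bb C_\xi$ be the poset of closed bounded subsets of $\kappa$ contained in $Z_\xi$, ordered by end-extension. Let $\bb C$ be the $({<}\kappa)$-support product of $\bb C_\xi\times{}^{<\kappa}\nu_\xi$ for $\xi\notin I$. As no short sequences are added, $\bb R'_{\lambda\setminus I}$ is dense in $\bb B_{\lambda\setminus I}*\dot{\bb C}$. So $V^*$ is a $\bb C$-generic extension of $W'$.

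\textbf{Case 1: $x\in W'$.} By the $\lambda$-cc, there are a small $J$, a $\bb B_J$-name $\dot x\in W_I$ and a condition $p$ forcing $\dot x\in[U]\setminus W_I$. The poset $\bb B_J$ is $({<}\theta)$-closed. For $q\leq p$, the tree $U_q$ has incomparable nodes. By the density argument for (c), $q$ belongs to a $\bb B_J$-generic filter over $W_I$. Now apply Lemma \ref{lem:clique} below $p$, with $X=[U]$ and with $\cG$ the set of all incomparable pairs.

\textbf{Case 2: $x\notin W'$.} Fix a $\bb C$-name $\dot x\in W'$ and $p\in\bb C$ forcing $\dot x\in[U]\setminus W'$. In $V^*$, let $D$ be the set of $q\leq p$ such that, for each $\xi\in\dom(q)$, the closed set at coordinate $\xi$ has a maximum that belongs to $C_\xi$. Recall that $V^*$ and $W'$ have the same sequences of ordinals of length less than $\kappa$. Since each $C_\xi$ is a club contained in $Z_\xi$, the set $D$ is dense below $p$ and is $({<}\kappa)$-closed in $V^*$.

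Every condition in $D$ has two extensions in $D$ that force incomparable initial segments of $\dot x$. So in $V^*$ we can recursively choose decreasing $q_s\in D$ and increasing $\tau_s$, for $s\in{}^{<\kappa}2$, such that $q_s\Vdash\tau_s\sqsubseteq\dot x$ and $\tau_{s\cat0}\perp\tau_{s\cat1}$. The $\tau_s$ form a copy of ${}^{<\kappa}2$ in $U$, and Fact \ref{fact:copy} applies.
\end{proof}

This completes the proof of Theorem D.
\end{proof}

\section{Open questions}\label{sec:questions}

For closed subsets of ${}^{\omega_2}\omega_2$, the perfect set properties of lengths $\omega+1$ and $\omega_1$ have the same consistency strength, by Theorems A and B. Our models do not distinguish them.

\begin{question}
Assume $\GCH$. If $\PSP_{\omega+1}(E)$ holds for all closed $E\subseteq{}^{\omega_2}\omega_2$, must $\PSP_{\omega_1}(E)$ hold for all such $E$?
\end{question}

Clause (3) of Theorem B is formally stronger than the assertion that no Kurepa tree is a continuous image. We do not know whether it is strictly stronger.

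\begin{question}
Assume $\GCH$, and suppose that $S$ is an $\omega_2$-tree and that some continuous $g:{}^{\omega_2}\omega_2\to[S]$ takes $\omega_3$ values. Must some $\omega_2$-Kurepa tree be a continuous image?
\end{question}

\end{document}
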